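\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\rd}[1]{\langle #1\rangle}

\title{Near-Optimal Dominant Strategy Auctions\\ for a Risk Averse Seller}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sale of $k$ identical items to buyers with independent values, when the seller maximizes the expectation of a concave function of revenue. Bhalgat, Chakraborty and Khanna gave a poly-time $(1-1/e-\eps)$-approximation to the optimal DSIC (dominant strategy incentive compatible) mechanism.

We first give a poly-time DSIC mechanism with ratio $3/4-\eps$ for all $k$, which is more than sequential posted pricing can guarantee. For every fixed $k$ we give a deterministic DSIC mechanism with ratio $1-\eps$.

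We next reach the ratio $1-\eps$ for all $k$, provided that buyers do not see the mechanism's coins before they bid. In this mechanism truthful bidding is a dominant strategy for every buyer with a non-decreasing utility function, and the seller need not know these functions. The guarantee holds against the best mechanism with this property, and hence against the best DSIC mechanism. The main tool is a linear program over the few highest bids, in which the revenue from low bids can offset the randomness of the high prices.
\end{abstract}

\section{Introduction}

A seller has $k$ identical items, and each of $n$ buyers wants one. The buyers' values are drawn independently from known distributions. If the seller maximizes expected revenue, Myerson's auction \cite{M81} is optimal. A {\em risk averse} seller instead maximizes $\E[U(R)]$, where $R$ is the revenue and $U$ is non-decreasing and concave. For $k=1$ one can apply $U$ to the values and use Myerson's auction. For $k\ge2$ the worth of one payment depends on the other payments, and this reduction fails. We give efficient algorithms for arbitrary $U$ and arbitrary finitely supported value distributions.

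\paragraph{DSIC Mechanisms:}
Following Bhalgat, Chakraborty and Khanna \cite{BCK}, we call a mechanism DSIC if truthful bidding is optimal for every choice of the other bids and of the mechanism's coins. The main theorem of \cite{BCK} computes a deterministic sequential posted pricing mechanism (SPM) that is a $(1-1/e-\eps)$-approximation to the optimal DSIC mechanism. We know of no later improvement for general concave $U$. Sundararajan and Yan \cite{SY10} obtain smaller constants, for regular distributions, with mechanisms that do not depend on $U$. Es\H{o} and Fut\'o \cite{EF99} shift the seller's risk to risk neutral buyers in a Bayesian incentive compatible (BIC) mechanism. Bhalgat, Gollapudi and Munagala \cite{BGM13} compute an $\eps$-BIC mechanism with additive error $\eps$ in pseudo-polynomial time. These last two results do not give dominant strategies.

We raise the ratio to $3/4-\eps$ for all $k$, and to $1-\eps$ for fixed $k$ (Theorem~\ref{thm:dsic}); see Table~\ref{tab}. Our mechanisms are not SPMs, and they cannot be. Already for $k=1$ and linear $U$, no SPM guarantees more than the Hill--Kertz constant $0.7454\ldots$ \cite{HK82,CFPV19}, a bound that is now essentially attained in that case \cite{PT26}.

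\begin{table}[t]
\centering
\begin{tabular}{|l|l||c|c|}
\hline
Poly-time mechanism & Compared with & Fixed $k$ & Arbitrary $k$\\
\hline
SPM \cite{BCK} & optimal DSIC & $1-1/e-\eps$ & $1-1/e-\eps$\\
\hline
DSIC [Theorem~\ref{thm:dsic}] & optimal DSIC & $1-\eps$ & $3/4-\eps$\\
\hline
SD [Theorem~\ref{thm:sd}] & optimal SD ($\ge$ optimal DSIC) & $1-\eps$ & $1-\eps$\\
\hline
\end{tabular}
\caption{Approximation ratios for a risk averse seller with $k$ items. In our results the exponent of the running time depends on $\eps$, and for the entry $1-\eps$ of Theorem~\ref{thm:dsic} also on $k$.}
\label{tab}
\end{table}

\paragraph{Truthfulness for Every Utility Function:}
The reason given in \cite{BCK} for studying DSIC mechanisms is that they work without knowledge of the buyers' utility functions. This property defines a larger class. A mechanism is {\em truthful in stochastic dominance}, or SD, if truthful bidding maximizes a buyer's expected utility for all bids of the others and {\em every} non-decreasing utility function. The expectation is over the mechanism's coins only. This notion was studied for auctions by Hoefer, Kesselheim and V\"ocking \cite{HKV16}. We give a $(1-\eps)$-approximation to the optimal SD mechanism for all $k$ (Theorem~\ref{thm:sd}). It is exactly SD, is ex post individually rational, and never pays a buyer.

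\paragraph{The Remaining Case:}
We do not settle whether $1-\eps$ can be reached in polynomial time when $k$ is unbounded and truthfulness must also survive revealing the coins. The following example shows what such a mechanism would have to do. It uses a hat guessing strategy, a device brought to auctions by Aggarwal et al.\ \cite{AFGHIS11}.

\smallskip\noindent{\em Example.}
Let $U(x)=\min\{x,5/2\}$, with unlimited supply. One large buyer has value $1$ with probability $1/3$ and value $2$ otherwise. Each of $N$ small buyers has value $1/N$ or $2/N$ with equal probability. A small buyer pays at most $1/N$ in expectation at any price. So if the large buyer's price depends only on a fixed set of $o(N)$ bids, Jensen's inequality bounds the expected utility by $2+o(1)$.

Instead, offer the large buyer price $1$ if the number of high small bids is even, and price $2$ if it is odd. If he bids $1$, offer each small buyer the value that would make this number odd. If he bids $2$, offer each small buyer the value that would make it even. This mechanism is deterministic and DSIC. The small buyers pay about $3/2$ in total when the guessed parity is right, and about $1/2$ otherwise. The revenue is therefore about $3/2$ when the large buyer has value $1$, and about $5/2$ when he has value $2$. The expected utility tends to $13/6>2$.

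\subsection{Overview of Techniques}

We choose a threshold $r$ so that a large constant number of buyers, in expectation, bid above it. We call these buyers {\em active}. As in \cite{BCK}, we discretize the high prices and treat very high prices separately. Unlike \cite{BCK}, we keep the correlation among the high payments, so the correlation gap of $1-1/e$ does not arise.

When $k$ is small, prices below $r$ are not needed. The problem then splits into one problem of constant size for each set of active buyers. When $k$ is large, low prices matter and, as in the example, their revenue can be correlated with the high payments. We write a linear program that allows this correlation through a short {\em label}, the rounded revenue from the active buyers. The main step is to show that the label can be taken independent of the low bids, although in an optimal mechanism it may depend on all of them. For this we use a mutual information bound, in the spirit of correlation rounding \cite{RT12}.

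An SD mechanism can implement the solution of the program almost without loss, since it may couple the buyers' prices after seeing the bids. Our DSIC mechanism makes the low revenue independent of the label, which retains at least $3/4$ of the utility.

\paragraph{Organization:}
Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:dsic} develops the reductions and the linear program for both classes and gives the DSIC mechanisms. Section~\ref{sec:sd} gives the SD mechanism. Two proofs are deferred to Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Multi-Unit Auctions:}
The value $v_i$ of buyer $i$ is drawn from an explicitly given distribution on a finite set $V_i$ of non-negative rationals, and bids lie in $V_i$. We assume $0\in V_i$. This value, and no other, may have probability zero. (A mechanism extends to an added bid of $0$ by treating it as the buyer's lowest bid and not serving him.) A buyer's {\em payoff} is the value of what he receives minus his payment. All mechanisms are ex post individually rational and make no positive transfers. Thus losers pay nothing, and winners pay between $0$ and their bids.

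\smallskip\noindent{\bf DSIC and SD Mechanisms:}
A {\em pricing} assigns to each bid profile $v$ a random vector of prices $P_i\in V_i\cup\{\infty\}$. Buyer $i$ buys at price $P_i$ if $P_i\le v_i$, and at most $k$ buyers may buy. We use two kinds of pricings.
\begin{itemize}
\item In a {\em DSIC pricing}, $P_i$ is a function of $v_{-i}$ and of a random seed that does not depend on the bids.
\item In an {\em SD pricing}, the law of $P_i$ depends only on $v_{-i}$. The joint law of the prices may depend on all of $v$.
\end{itemize}
These are DSIC and SD mechanisms respectively, because accepting a price exactly when it is at most one's value is optimal for every non-decreasing utility function. The converse is standard for DSIC mechanisms and is closely related to the characterization in \cite{HKV16}. We prove it in the appendix.

\begin{lemma}\label{lem:normal}
Every DSIC (respectively SD) mechanism can be turned into a DSIC (respectively SD) pricing with the same winners and no smaller payments.
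\end{lemma}

From now on all mechanisms are pricings. We write $R$ for the revenue, $R_i$ for the payment of buyer $i$, and $R_H=\sum_{i\in H}R_i$. The optimal values of $\E[U(R)]$ in the two classes are $\OPT_{\rm DSIC}\le\OPT_{\rm SD}$. Most of our arguments apply to either class, and then $\OPT$ denotes the optimum of the class at hand. We assume $\OPT>0$.

\smallskip\noindent{\bf The Seller's Utility:}
The function $U$ is non-decreasing and concave, has $U(0)=0$, and can be evaluated in polynomial time. Let $x_0$ be the least positive value. Interpolate $U$ linearly at $0,x_0,(1+\eps)x_0,(1+\eps)^2x_0,\dots$ until the largest possible revenue is passed, and continue with a constant. The interpolant is concave, is at most $U$, and is at least $U/(1+\eps)$ at every possible revenue. So we may assume that $U$ is bounded and piecewise linear, with polynomially many pieces.

We use repeatedly that $U$ is subadditive and that $U(x)\ge(x/y)U(y)$ for $x\le y$. We also use the following two facts.
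\begin{description}
\item[Thinning.] If each term of a non-negative sum $T$ is kept with probability at least $\theta$, with arbitrary correlations, then the kept sum $T'$ has $\E[U(T')]\ge\theta U(T)$. Indeed, $U(T')\ge(T'/T)U(T)$.
\item[Restriction.] For every mechanism and every set $H$ of buyers, $\E[U(R_H)\mid v_{-H}]\le\OPT$. Indeed, freezing the bids outside $H$ and not serving those buyers gives a mechanism of the same class.
\end{description}

\noindent{\bf Dependent Rounding:}
The SD mechanism uses the following known result.

\begin{lemma}[\cite{S01}]\label{lem:dep}
Given $q\in[0,1]^n$, one can sample in polynomial time a set of size at most $\lceil\sum_jq_j\rceil$ that contains each $j$ with probability $q_j$, and contains each pair $j\ne l$ with probability at most $q_jq_l$.
\end{lemma}

\section{Risk Averse Seller: DSIC Mechanisms}\label{sec:dsic}

This section proves the following theorem.

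\begin{theorem}\label{thm:dsic}
Fix $\eps>0$.
\begin{enumerate}
\item[(a)] There is a poly-time algorithm that, for any number $k$ of items, computes a DSIC mechanism with expected utility at least $(3/4-\eps)\OPT_{\rm DSIC}$.
\item[(b)] For every fixed $k$, there is a poly-time algorithm that computes a deterministic DSIC mechanism with expected utility at least $(1-\eps)\OPT_{\rm DSIC}$.
\end{enumerate}
The mechanisms also run in polynomial time.
\end{theorem}

It suffices to prove the bounds with $O(\eps)$ in place of $\eps$, for small $\eps$ with $1/\eps$ an integer. We give three reductions (Section~\ref{sec:active}), and then treat small supply (Section~\ref{sec:small}) and large supply (Section~\ref{sec:large}). The lemmas of this section hold for both classes of mechanisms.

\subsection{Reduction to Few Active Buyers}\label{sec:active}

\noindent{\bf Parameters:}
For a positive integer $h$, put
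\[
K=\frac{4h}{\eps^2},\qquad m=\frac K\eps+1,\qquad L=\frac K{\eps^2}+2,\qquad
Q=1+m(m+L+1)\Big(2+\frac{2\ln m}{\eps}\Big).
\]
Let $k_0$ be the value of $\lceil mQ/\eps^3\rceil$ at $h=\eps^{-3}$. We take $h=k$ if $k<k_0$, and $h=\eps^{-3}$ otherwise. In both cases $h,K,m,L,Q$ are bounded by a polynomial in $1/\eps$. When $k\ge k_0$ and $\eps$ is small, we have
\begin{equation}\label{eq:par}
\eps k\ge m+h+2,\qquad \frac{mQ}{\eps^2k}\le\eps,\qquad \frac{2\ln Q}{\eps}\le\eps h .
\end{equation}

\smallskip\noindent{\bf Active Values:}
Sort the pairs $(i,a)$ with $0<a\in V_i$ by decreasing $a$, breaking ties by $i$. Take the shortest initial segment in which the probabilities $\Pr[v_i=a]$ sum to at least $K$, and let $r$ be its last value. If there is no such segment, take all the pairs and let $r=0$. The value $a$ is {\em active} for buyer $i$ if $(i,a)$ was taken, and {\em inactive} otherwise. We use the same words for prices, and a buyer is active if his bid is active.

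The active values of a buyer are his largest ones. Active values are at least $r$, and inactive values are at most $r$. The set $S$ of active buyers satisfies $\E|S|\le2K$, and $\E|S|\ge K$ if $r>0$.

The first reduction bounds the number of active values. Its proof is in the appendix.

\begin{lemma}\label{lem:round}
Given $G>0$, one can partition the active values of each buyer into at most $L$ intervals in polynomial time, with the following property. If $\OPT\le G\le2\OPT$, then rounding each active value down to the least value in its interval leaves an instance with optimum at least $(1-6\eps)\OPT$.
\end{lemma}

A mechanism for the rounded instance can be run on the original one by rounding the bids. To find $G$, let $A=\max_{i,p}U(p)\Pr[v_i\ge p]$. Subadditivity gives $A\le\OPT\le nA$, so one of the numbers $2^jA$ with $0\le j\le\lceil\log_2n\rceil$ is suitable. For every $G$, the algorithms below output a mechanism together with a lower bound on its utility. We try all these $G$ and keep the best bound. From now on we work with the rounded instance, in which we keep the same $r$ and the same notion of activity.

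The second reduction lets us ignore profiles with many active buyers. Their small probability is not enough by itself, because rare profiles can carry a large utility.

\begin{lemma}\label{lem:few}
Every mechanism satisfies $\E[U(R)\,\one\{|S|\ge m\}]\le8\eps\OPT$.
\end{lemma}
\begin{proof}
Let $H$ be a uniformly random set of buyers, and let $\mathcal E$ be the event $|S\setminus H|\ge(m-1)/2$. Fix a profile with $|S|\ge m$ and the payments made at it. For each buyer $i$, the event that $i\in H$ and $\mathcal E$ holds has probability at least $1/4$. By thinning, $U(R)\le4\,\E_H[U(R_H)\one_{\mathcal E}]$. The event $\mathcal E$ depends only on $H$ and $v_{-H}$. By restriction and Markov's inequality, the expectation in the lemma is at most
\[
4\Pr[\mathcal E]\,\OPT\le\frac{4\,\E|S|}{m-1}\,\OPT\le8\eps\OPT.\qedhere
\]
\end{proof}

The third reduction shows that up to $h$ leftover items can be sold for $r$ each at little cost.

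\begin{lemma}\label{lem:pool}
Let $r>0$, and let $\M$ be a mechanism with revenue $R$ that sells $N$ items. From $\M$ one can efficiently construct a mechanism of the same class with expected utility at least
\[
(1-2\eps)\,\E\big[U(R+r\min\{h,k-N\})\big].
\]
If all finite prices of $\M$ are active, the same holds for the new mechanism.
\end{lemma}
\begin{proof}
Put each buyer in a {\em pool} independently with probability $\eps$. Run $\M$, replacing the bid of each pool buyer by a fresh sample from his distribution, and apply its prices to the buyers outside the pool. Then visit the pool buyers in a fixed order. Offer each his least active value (or $\infty$ if he has none), until $\min\{h,k-N\}$ of them have bought. No buyer's bid affects his own price beyond what $\M$ allows, so the class is preserved.

The number $Z$ of active pool buyers is a sum of independent indicators with mean at least $\eps K=4h/\eps$. By Chebyshev's inequality, $\Pr[Z<h]\le\eps$. The profile given to $\M$ has the original distribution and is independent of the pool and of $Z$. Fix this profile and the coins of $\M$. Each payment in $R$ is collected with probability $1-\eps$, and the amount $r\min\{h,k-N\}$ is collected from the pool whenever $Z\ge h$. Thinning completes the proof.
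\end{proof}

\subsection{Algorithm for Small Supply}\label{sec:small}

\begin{lemma}\label{lem:small}
If $k<k_0$ or $r=0$, one can compute in polynomial time a mechanism with expected utility at least $(1-10\eps)\OPT$. In the DSIC class it is deterministic.
\end{lemma}
\begin{proof}
Take an optimal mechanism, with revenue $R$. Raise each inactive price to the buyer's least active value, or to $\infty$ if he has none. The active winners stay the same and pay no less. Each inactive winner, who paid at most $r$, now leaves an item unsold. So the new revenue $R'$ and number of sales $N'$ satisfy $R'+r(k-N')\ge R$. If $r>0$ then $h=k$, and we apply Lemma~\ref{lem:pool}. In either case we obtain a mechanism whose finite prices are all active and whose utility is at least $(1-2\eps)\OPT$.

For a set $T$ of fewer than $m$ buyers, each having an active value, let $\mathcal I_T$ be the instance with $k$ items and only these buyers, conditioned on being active. Let $\mathrm{opt}(T)$ be its optimum over mechanisms whose finite prices are active. Conditioned on $S=T$ and on the inactive bids, the mechanism above is such a mechanism for $\mathcal I_T$. So Lemma~\ref{lem:few} gives
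\[
\sum_{|T|<m}\Pr[S=T]\,\mathrm{opt}(T)\ge(1-10\eps)\OPT .
\]
The instance $\mathcal I_T$ has fewer than $m$ buyers with at most $L$ values each, so we can find an optimal mechanism $\M_T$ for it. In the DSIC class we enumerate the deterministic pricings, since some seed is at least as good as the average. In the SD class we solve a linear program with one variable for each profile and feasible price vector.

Now give buyer $i$ the price prescribed by $\M_T$, where $T$ consists of $i$ and the active buyers other than $i$. If $\M_T$ is not defined, give him the price $\infty$. This rule does not use $v_i$. Inactive buyers never buy. When $|S|<m$, all active buyers use the same mechanism $\M_S$, and we draw their prices jointly from it. When $|S|\ge m$, nobody buys. Hence the mechanism is feasible, and its utility is the sum displayed above.
\end{proof}

Since $k_0\ge1/\eps$, taking $\eps<1/k$ in Lemma~\ref{lem:small} proves Theorem~\ref{thm:dsic}(b).

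\subsection{Algorithm for Large Supply}\label{sec:large}

Assume now that $k\ge k_0$ and $r>0$, and put $\beta=hr$. We design a mechanism that sells at most $k-h$ items and has a large value of $\E[U(\beta+R)]$. Lemma~\ref{lem:pool} then supplies the amount $\beta$.

\smallskip\noindent{\bf States, Outcomes and Labels:}
The {\em active part} of a profile lists its active buyers and their bids. A {\em state} $w$ consists of a set $S_w$ of fewer than $m$ buyers and an active value $w_i$ for each $i\in S_w$. There are polynomially many states. Let $\pi_w$ be the probability that the active part is $w$, and let $w-i$ be the state $w$ with buyer $i$ removed. Let $g_i$ be the law of $v_i$ given that $i$ is inactive, or the point mass at $0$ if $i$ is always active. Given the active part $w$, the remaining values are independent with laws $g_i$.

The {\em rounded price} $\rd p$ is $p$ rounded down to a multiple of $r/m$ if $p$ is inactive, and is $p$ itself otherwise. Each buyer has at most $m+L+1$ finite rounded prices. An {\em outcome} $o$ at $w$ gives a rounded price $o_i$ to each $i\in S_w$. Let
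\[
X=\sum_{i\in S_w}o_i\one\{o_i\le w_i\}.
\]
If the prices of the active buyers round to $o$, their total payment lies in $[X,X+r]$. The {\em label} $c$ of the outcome is $X$ rounded down to an integer power of $1+\eps$, with $c=0$ if $X=0$. The sum $X$ lies within a factor $m$ of its largest term, and that term has at most $m(m+L+1)$ possible values. So there are at most $Q$ labels at each state.

\smallskip\noindent{\bf The Linear Program:}
For each state $w$ we have the following variables.
\begin{itemize}
\item For $i\notin S_w$, a distribution $x_{w,i}$ on $V_i\cup\{\infty\}$. It is the law of the price of $i$ when the other bids have active part $w$.
\item A distribution $z_w$ on outcomes. We write $z_w(c)$ for the probability of label $c$.
\item For $i\notin S_w$, inactive values $p\le a$ of $i$, and a label $c$, a number $t_{w,i,a}(c,p)\ge0$. It is the probability that the label is $c$ and $i$ buys at price $p$, given $v_i=a$.
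\end{itemize}
The constraints are
\begin{align}
\sum_{o:\,o_i=\gamma}z_w(o)&=\sum_{p:\,\rd p=\gamma}x_{w-i,i}(p)&&\forall w,\ i\in S_w,\ \gamma,\label{c1}\\
\sum_ct_{w,i,a}(c,p)&=x_{w,i}(p)&&\forall w,\ i\notin S_w,\ \text{inactive }p\le a,\label{c2}\\
\sum_pt_{w,i,a}(c,p)&\le z_w(c)&&\forall w,\ i\notin S_w,\ \text{inactive }a,\ c,\label{c3}\\
\sum_{i,a,p}g_i(a)\,t_{w,i,a}(c,p)&\le(1-2\eps)k\,z_w(c)&&\forall w,\ c.\label{c4}
\end{align}
For the DSIC class we add {\em table constraints}. Let $T$ be a set of fewer than $m$ buyers, each having an active value. A {\em table} $\tau$ for $T$ gives a rounded price $\tau(i,u)$ for each $i\in T$ and each state $u$ with $S_u=T\setminus\{i\}$. The number of tables for $T$ is bounded by a constant. We introduce a distribution on them, and require that $z_w$ be the law of $(\tau(i,w-i))_{i\in T}$ for every $w$ with $S_w=T$.

We maximize
\[
\sum_w\pi_w\sum_cz_w(c)\,U\big(\beta+c+y_w(c)\big),\qquad\text{where}\quad
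y_w(c)=\frac1{z_w(c)}\sum_{i,a,p}g_i(a)\,p\,t_{w,i,a}(c,p).
\]
Terms with $z_w(c)=0$ are omitted. Since $U$ is a minimum of polynomially many affine functions, each term is a minimum of polynomially many linear functions of the variables. So this is a linear program of polynomial size. Let $\LP$ be its value. The next lemma is the main step, and we prove it in Section~\ref{sec:lp}.

\begin{lemma}\label{lem:lp}
For either class, $\LP\ge(1-13\eps)\OPT$.
\end{lemma}

To round the program we need two inequalities. The first says that $\beta$ absorbs the fluctuation of the low payments.

\begin{lemma}\label{lem:conc}
Let $c\ge0$ be a constant, and let $Y\ge0$ have mean $y$ and variance at most $ry$. Suppose that $R\ge0$, and that $R\ge c+Y$ outside an event $\mathcal B$ of probability at most $\eps$. Then $\E[U(\beta+R)]\ge(1-2\eps)U(\beta+c+y)$.
\end{lemma}
\begin{proof}
Concavity gives, in every realization,
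\[
U(\beta+R)\ge U(\beta+c+y)\Big(1-\one_{\mathcal B}-\frac{(y-Y)^+}{\beta+y}\Big).
\]
Moreover $\E(y-Y)^+\le\sqrt{ry}\le(\beta+y)/(2\sqrt h)\le\eps(\beta+y)$.
\end{proof}

The second is the source of the factor $3/4$. Its last step is the two-variable inequality familiar from MAX SAT rounding \cite{GW94}.

\begin{lemma}\label{lem:34}
For arbitrarily correlated bounded $A,B\ge0$, we have $\E[U(A+\E B)]\ge\frac34\E[U(A+B)]$.
\end{lemma}
\begin{proof}
The function $U$ is a non-negative combination of functions $\min\{x,\theta\}$. By scaling it suffices to treat $U(x)=\min\{x,1\}$. Put $a=\E[U(A)]$, $b=\min\{\E B,1\}$ and $s=a+b\le2$. Then $\E[U(A+B)]\le\min\{1,s\}$. Also $U(A+\E B)\ge U(A)+b(1-U(A))$, so
\[
\E[U(A+\E B)]\ge s-ab\ge s-s^2/4\ge\tfrac34\min\{1,s\}.\qedhere
\]
\end{proof}

\noindent{\bf The Mechanism:}
Solve the program with the table constraints. Before seeing the bids, draw a table $\tau_T$ independently for each set $T$. Then, independently for each state $w$ and $i\notin S_w$, draw $p_{w,i}$ from $x_{w,i}$ conditioned on
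\[
\rd{p_{w,i}}=\tau_{S_w\cup\{i\}}(i,w).
\]
If $S_w\cup\{i\}$ has no tables, omit the conditioning. By \eqref{c1} and the table constraints, $p_{w,i}$ has law $x_{w,i}$.

Given the bids, let $u$ be the active part of $v_{-i}$. Buyer $i$ is {\em blocked} if $u$ has at least $m$ buyers, or if more than $(1-\eps)k$ buyers $j\notin S_u\cup\{i\}$ have $v_j\ge p_{u,j}$. A blocked buyer gets the price $\infty$. Otherwise buyer $i$ gets the price $p_{u,i}$.

Each price is a function of the seed and the other bids, so this is a DSIC pricing. At most $m$ active buyers are unblocked. All inactive buyers see the same $u$, so at most $(1-\eps)k+1$ of them buy. By \eqref{eq:par}, at most $k-h$ items are sold.

\begin{proof}[Proof of Theorem~\ref{thm:dsic}(a)]
By Lemma~\ref{lem:small} we may assume $k\ge k_0$ and $r>0$. Condition on the active part being a state $w$. The table $\tau_{S_w}$ determines an outcome with law $z_w$. Let $c$ be its label.

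Let $u$ be $w$ or one of the states $w-i$, and consider the prices $p_{u,j}$ for $j\notin S_w$. For fixed $u$ they come from distinct tables, so they are independent. None of them comes from $\tau_{S_w}$, so the whole collection is independent of $c$. For fixed $u$, the number of $j\notin S_w$ with $v_j\ge p_{u,j}$ is a sum of independent indicators. Its mean is at most $(1-2\eps)k$, by \eqref{c2} and by \eqref{c4} summed over the labels. There are at most $m$ states $u$. By Chebyshev's inequality, the probability that anyone is blocked is at most $m/(\eps^2k)\le\eps$, also conditionally on $c$.

If nobody is blocked, then $R\ge c+Y$, where $Y=\sum_{j\notin S_w}p_{w,j}\one\{v_j\ge p_{w,j}\}$. This is a sum of independent terms in $[0,r]$, and it is independent of $c$. By \eqref{c2} its mean is $\bar y=\sum_cz_w(c)y_w(c)$, and so its variance is at most $r\bar y$. Apply Lemma~\ref{lem:conc} for each $c$, and then Lemma~\ref{lem:34} with $A=\beta+c$ and $B=y_w(c)$:
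\[
\E[U(\beta+R)\mid w]\ge(1-2\eps)\sum_cz_w(c)U(\beta+c+\bar y)
\ge\tfrac34(1-2\eps)\sum_cz_w(c)U(\beta+c+y_w(c)).
\]
Sum over $w$ and apply Lemma~\ref{lem:pool}. We obtain a DSIC mechanism with expected utility at least $\frac34(1-2\eps)^2\LP$. Lemma~\ref{lem:lp} completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lp}}\label{sec:lp}

Take an optimal mechanism, and replace each price by $\infty$ independently with probability $3\eps$. Call the result $\M$. By thinning and Lemma~\ref{lem:few}, its revenue satisfies
\begin{equation}\label{eq:trunc}
\sum_w\pi_w\,\E[U(R)\mid w]\ge(1-11\eps)\OPT .
\end{equation}

For each state $w$, even one with $\pi_w=0$, consider the following experiment. Fix the bids of $S_w$ at $w$, draw the other bids from the $g_i$, and run $\M$. Let $x_{w,i}$ be the law of $P_i$, and let $z_w$ be the law of $(\rd{P_i})_{i\in S_w}$. The law of $P_i$ does not depend on $v_i$, so \eqref{c1} holds. If $\M$ is DSIC, its seed and the bids outside $T$ determine a table for $T$, so the table constraints hold as well.

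It remains to define $t$. Fix $w$ and drop it from the notation. Let $z_{i,a}(c)$ be the probability of label $c$ when $v_i$ is set to $a$. Let $J_{i,a}(c,p)$ be the probability, in the same situation, that the label is $c$ and $P_i=p$, where $p\le a$. Then $J$ satisfies \eqref{c2}. The coins that removed the prices of inactive buyers do not affect the label, so
\begin{equation}\label{eq:J}
\sum_pJ_{i,a}(c,p)\le(1-3\eps)z_{i,a}(c),\qquad
\sum_{i,a,p}g_i(a)J_{i,a}(c,p)\le(1-3\eps)k\,z(c).
\end{equation}
However, $J$ may violate \eqref{c3}, because the label may depend on $v_i$.

\smallskip\noindent{\bf The Dependence Is Small:}
Put $e_{i,a}(c)=\big(z_{i,a}(c)-(1+\eps)z(c)\big)^+$. We claim that
\begin{equation}\label{eq:info}
\sum_{i,a,c}g_i(a)\,e_{i,a}(c)\le\eps h .
\end{equation}
The function $\psi(s)=s\ln s-s+1$ is convex and non-negative. Its tangent at $1+\eps$ shows that $\psi(s)\ge\ln(1+\eps)\,(s-1-\eps)^+$. Hence the mutual information between the label and $v_i$ satisfies
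\[
I(c;v_i)=\sum_{a,c}g_i(a)z(c)\,\psi\Big(\frac{z_{i,a}(c)}{z(c)}\Big)\ge\frac\eps2\sum_{a,c}g_i(a)\,e_{i,a}(c).
\]
The bids are independent, so by the chain rule $\sum_iI(c;v_i)$ is at most the entropy of the label. That entropy is at most $\ln Q$. Now \eqref{eq:par} gives \eqref{eq:info}.

\smallskip\noindent{\bf Removing the Dependence:}
Fix $i$ and $a$. We cut off the excess and then redistribute it among the labels. Define
\[
t^0(c,p)=J_{i,a}(c,p)\min\Big\{1,\frac{(1+\eps)z(c)}{z_{i,a}(c)}\Big\},\qquad
\rho_{i,a}(p)=x_i(p)-\sum_ct^0(c,p)\ge0,
\]
with $t^0(c,p)=0$ if $z_{i,a}(c)=0$. By \eqref{eq:J},
\begin{equation}\label{eq:cut}
\sum_p\big(J_{i,a}(c,p)-t^0(c,p)\big)\le e_{i,a}(c),\qquad\text{and so}\qquad
\sum_p\rho_{i,a}(p)\le\sum_ce_{i,a}(c).
\end{equation}
Also $\sum_pt^0(c,p)\le(1-3\eps)(1+\eps)z(c)\le z(c)$. So the spare capacity $\phi(c)=z(c)-\sum_pt^0(c,p)$ lies in $[0,z(c)]$. Its total is
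\[
\Phi=\sum_c\phi(c)=1-\sum_{p\le a}x_i(p)+\sum_p\rho_{i,a}(p)\ge3\eps+\sum_p\rho_{i,a}(p).
\]
Set
\[
t_{i,a}(c,p)=t^0(c,p)+\rho_{i,a}(p)\,\phi(c)/\Phi .
\]
Then \eqref{c2} and \eqref{c3} hold. In the left side of \eqref{c4}, the terms $t^0$ contribute at most $(1-3\eps)kz(c)$ by \eqref{eq:J}. By \eqref{eq:cut}, \eqref{eq:info} and \eqref{eq:par}, the other terms contribute at most
\[
\frac{z(c)}{3\eps}\sum_{i,a,p}g_i(a)\rho_{i,a}(p)\le\frac h3\,z(c)\le\eps k\,z(c).
\]
So the solution is feasible.

\smallskip\noindent{\bf The Objective:}
Let $Y$ be the revenue from inactive buyers in the experiment, and let $y^*(c)=\E[Y\mid c]$. We have $R\le r+(1+\eps)c+Y\le(1+\eps)(\beta+c+Y)$. By Jensen's inequality,
\[
\E[U(R)\mid w]\le(1+\eps)\sum_cz(c)\,U(\beta+c+y^*(c)).
\]
Note that $z(c)y^*(c)=\sum_{i,a,p}g_i(a)\,p\,J_{i,a}(c,p)$. Since $t\ge t^0$ and inactive prices are at most $r$, inequalities \eqref{eq:cut} and \eqref{eq:info} give
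\[
\sum_cz(c)\big(y^*(c)-y(c)\big)^+\le r\,\eps h=\eps\beta .
\]
Let $W=\sum_cz(c)U(\beta+c+y(c))$, so that $W\ge U(\beta)$. The slope of $U$ on $[\beta,\infty)$ is at most $U(\beta)/\beta$. Therefore
\[
\E[U(R)\mid w]\le(1+\eps)\big(W+\eps U(\beta)\big)\le(1+\eps)^2W .
\]
Summing over $w$ and using \eqref{eq:trunc}, we get $\LP\ge(1+\eps)^{-2}(1-11\eps)\OPT\ge(1-13\eps)\OPT$. \qed

\section{Risk Averse Seller and Risk Averse Buyers: SD Mechanisms}\label{sec:sd}

We now remove the factor $3/4$. The buyers may have any non-decreasing utility functions, which the seller need not know.

\begin{theorem}\label{thm:sd}
Fix $\eps>0$. There is a poly-time algorithm that, for any number $k$ of items, computes an SD mechanism with expected utility at least $(1-\eps)\OPT_{\rm SD}\ge(1-\eps)\OPT_{\rm DSIC}$. The mechanism also runs in polynomial time.
\end{theorem}

We use the reductions of Section~\ref{sec:active} for the SD class. By Lemma~\ref{lem:small} we may assume $k\ge k_0$ and $r>0$.

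\smallskip\noindent{\bf Overall Idea:}
We draw an outcome for the active buyers, and then sell to each inactive buyer with probabilities that depend on both the label and his own bid. By \eqref{c2}, the dependence on his bid disappears when we average over the label. To keep this exact while respecting the supply, we decide whether to exclude a buyer without looking at his bid or at the label drawn.

\smallskip\noindent{\bf The Mechanism:}
Solve the linear program without the table constraints. For a label with $z_w(c)>0$, put
\[
q_{w,j}(c,a)=\frac1{z_w(c)}\sum_pt_{w,j,a}(c,p),
\]
which lies in $[0,1]$ by \eqref{c3}. Let $u$ be the active part of $v_{-i}$. Buyer $i$ is now {\em blocked} if $u$ has at least $m$ buyers, or if
\[
\sum_{j\notin S_u\cup\{i\}}q_{u,j}(c,v_j)>(1-\eps)k\qquad\text{for some label $c$ with $z_u(c)>0$.}
\]
Blocked buyers get the price $\infty$. If at least $m$ buyers are active, each unblocked buyer $i$ gets an independent price from $x_{u,i}$, with $u$ as above. Otherwise the active part of the profile is a state $w$, and we proceed as follows.
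\begin{enumerate}
\item Draw an outcome $o$ from $z_w$, and let $c$ be its label. Each unblocked active buyer $i$ gets a price from $x_{w-i,i}$ conditioned on $\rd{P_i}=o_i$.
\item Apply Lemma~\ref{lem:dep} to the unblocked inactive buyers $j$, with probabilities $q_{w,j}(c,v_j)$. Each selected buyer $j$ independently gets a price $p\le v_j$, with probability proportional to $t_{w,j,v_j}(c,p)$. The remaining unblocked inactive buyers get prices from $x_{w,j}$ conditioned on exceeding $v_j$, and so do not buy.
\end{enumerate}

\begin{lemma}\label{lem:sd-valid}
This is an SD pricing, and it sells at most $k-h$ items.
\end{lemma}
\begin{proof}
Whether $i$ is blocked depends only on $v_{-i}$. Suppose he is not, and let $u$ be the active part of $v_{-i}$. If his bid is active, his price has law $x_{u,i}$, either directly or by \eqref{c1}. If his bid $a$ is inactive, then by \eqref{c2} he gets each price $p\le a$ with probability
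\[
\sum_{c:\,z_u(c)>0}z_u(c)\cdot\frac{t_{u,i,a}(c,p)}{z_u(c)}=x_{u,i}(p).
\]
Here we used that $t_{u,i,a}(c,p)=0$ when $z_u(c)=0$, by \eqref{c3}. So his price again has law $x_{u,i}$, which depends only on $v_{-i}$.

At most $m$ active buyers are unblocked. If some inactive buyer is unblocked, the probabilities in step 2 sum to at most $(1-\eps)k+1$. So at most $m+(1-\eps)k+2\le k-h$ items are sold, by \eqref{eq:par}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sd}]
Condition on the active part being a state $w$. Let $u$ be $w$ or one of the states $w-i$, and let $c'$ be a label with $z_u(c')>0$. The sum $\sum_{j\notin S_w}q_{u,j}(c',v_j)$ has independent terms in $[0,1]$, and its mean is at most $(1-2\eps)k$ by \eqref{c4}. There are at most $mQ$ pairs $(u,c')$. By Chebyshev's inequality, the probability that anyone is blocked is at most $mQ/(\eps^2k)\le\eps$. This event depends only on the inactive bids, so it is independent of the label $c$ drawn in step 1.

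Condition also on $c$. Let $Y=\sum_jY_j$ be the revenue that step 2 would collect if it were applied to all inactive buyers. When nobody is blocked, this is what the mechanism does, and so $R\ge c+Y$. We have $\E[Y]=y_w(c)$ and $0\le Y_j\le r$. For $j\ne l$, Lemma~\ref{lem:dep} gives
\[
\E[Y_jY_l\mid v]\le\E[Y_j\mid v]\,\E[Y_l\mid v].
\]
The two factors on the right depend only on $v_j$ and on $v_l$ respectively, and these values are independent. Hence the $Y_j$ are pairwise non-positively correlated, and the variance of $Y$ is at most $\sum_j\E[Y_j^2]\le r\,y_w(c)$. By Lemma~\ref{lem:conc},
\[
\E[U(\beta+R)\mid w,c]\ge(1-2\eps)\,U(\beta+c+y_w(c)).
\]
Averaging over $c$ and $w$ gives $\E[U(\beta+R)]\ge(1-2\eps)\LP$. By Lemmas~\ref{lem:sd-valid} and~\ref{lem:pool}, we obtain an SD mechanism with expected utility at least $(1-2\eps)^2\LP$. By Lemma~\ref{lem:lp}, this is at least $(1-O(\eps))\OPT_{\rm SD}$.
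\end{proof}

\begin{thebibliography}{99}
\bibitem{AFGHIS11} G.~Aggarwal, A.~Fiat, A.~V.~Goldberg, J.~D.~Hartline, N.~Immorlica and M.~Sudan. Derandomization of auctions. {\em Games and Economic Behavior} 72(1):1--11, 2011.
\bibitem{BCK} A.~Bhalgat, T.~Chakraborty and S.~Khanna. Mechanism design and risk aversion. arXiv:1107.4722, 2011.
\bibitem{BGM13} A.~Bhalgat, S.~Gollapudi and K.~Munagala. Optimal auctions via the multiplicative weight method. In {\em EC}, 2013. arXiv:1211.1699.
\bibitem{CFPV19} J.~Correa, P.~Foncea, D.~Pizarro and V.~Verdugo. From pricing to prophets, and back! {\em Operations Research Letters} 47:25--29, 2019.
\bibitem{EF99} P.~Es\H{o} and G.~Fut\'o. Auction design with a risk averse seller. {\em Economics Letters} 65, 1999.
\bibitem{GW94} M.~X.~Goemans and D.~P.~Williamson. New $\frac34$-approximation algorithms for the maximum satisfiability problem. {\em SIAM Journal on Discrete Mathematics} 7(4), 1994.
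\bibitem{HK82} T.~P.~Hill and R.~P.~Kertz. Comparisons of stop rule and supremum expectations of i.i.d.\ random variables. {\em Annals of Probability} 10(2), 1982.
\bibitem{HKV16} M.~Hoefer, T.~Kesselheim and B.~V\"ocking. Truthfulness and stochastic dominance with monetary transfers. {\em ACM Transactions on Economics and Computation} 4(2), Article 11, 2016.
\bibitem{M81} R.~B.~Myerson. Optimal auction design. {\em Mathematics of Operations Research} 6(1):58--73, 1981.
\bibitem{PT26} B.~Peng and Z.~G.~Tang. Order-selection prophet inequality (almost) goes i.i.d. arXiv:2610.34892, 2026.
\bibitem{RT12} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In {\em SODA}, 2012.
\bibitem{S01} A.~Srinivasan. Distributions on level-sets with applications to approximation algorithms. In {\em FOCS}, 2001.
\bibitem{SY10} M.~Sundararajan and Q.~Yan. Robust mechanisms for risk-averse sellers. In {\em EC}, 2010. arXiv:1002.2477.
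\end{thebibliography}

\appendix
\section{Omitted Proofs from Sections~\ref{sec:prelim} and~\ref{sec:dsic}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Take an SD mechanism, and fix $i$ and $v_{-i}$. Let $\alpha(a)$ be the probability that $i$ wins when he bids $a$. Consider a buyer with value $b>a$ whose utility is the indicator that his payoff is at least $b-a$. Bidding $a$ gives him expected utility $\alpha(a)$, by individual rationality. So with the bid $b$ he wins and pays at most $a$ with probability at least $\alpha(a)$.

In particular, $\alpha$ is non-decreasing. Let $x$ be the law on $V_i\cup\{\infty\}$ with $x([0,a])=\alpha(a)$ for all $a\in V_i$. We have shown that, conditioned on winning with bid $b$, his payment is stochastically dominated by $x$ conditioned on $[0,b]$. Use a monotone coupling to raise his payment so that it has the latter law. When he loses, give him a price from $x$ conditioned on $(b,\infty]$. His price now has law $x$ for every bid. Doing this for all buyers gives an SD pricing.

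For a DSIC mechanism, apply the same argument for each fixed seed. Then $x$ is a point mass, and we get a DSIC pricing.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Call an active value $a$ {\em huge} if $U(a)>G/\eps$. If buyer $i$ has huge values, let $p_i^*$ maximize $U(p)\Pr[v_i\ge p]$ among them, and let his values from $p_i^*$ upwards form one interval. Put $\delta=\eps G/K$, and group his remaining active values by $\lfloor\min\{U(a),G/\eps\}/\delta\rfloor$. This gives at most $K/\eps^2+2=L$ intervals. We regard each inactive value as an interval of its own.

Now assume $\OPT\le G\le2\OPT$. Consider the values with $U(a)>G/\eps$, if there are any. Offering one item at the least of them shows that the probability that some buyer has such a value is at most $\eps$. By independence, the expected number of such buyers is at most $-\ln(1-\eps)\le2\eps<K$. So all these values are active, and hence huge.

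\smallskip\noindent{\em Step 1: one huge price per buyer.}
Modify an optimal mechanism as follows. If some other bid is huge, give buyer $i$ the price $\infty$. Otherwise replace any finite huge price for $i$ by $p_i^*$. This preserves the class. Sales are unchanged when no bid is huge, and otherwise at most one item is sold. By subadditivity, the original payments satisfy
\[
U(R)\le U(R)\one\{\text{no bid is huge}\}+\sum_iU(R_i)\one\{\text{only $v_i$ is huge}\}+\sum_iU(R-R_i)\one\{v_i\text{ is huge}\}.
\]
(If $v_i$ and $v_j$ are both huge, use $R\le(R-R_i)+(R-R_j)$.) The modified mechanism obtains the first term. It obtains at least the second term in expectation, by the choice of $p_i^*$ and because the law of $P_i$ does not depend on $v_i$. By restriction, the third term has expectation at most $2\eps\OPT$.

\smallskip\noindent{\em Step 2: rounding.}
For each buyer and interval, independently draw a {\em representative} from his distribution conditioned on that interval. An interval with one element is represented by that element. Given rounded bids, run the mechanism of Step 1 on the representatives of their intervals. Replace its price $P_i$ by the least value of the first interval whose representative is at least $P_i$, or by $\infty$ if there is none.

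Representatives increase from one interval to the next, so the winners are unchanged. Given the representatives, the new price is a fixed function of $P_i$, so the class is preserved. The profile of representatives has the original distribution.

The new price $P_i'$ is at least the least value in the interval that contains $P_i$. So a price can fall only if it is active and not huge, and then $U(P_i)-U(P_i')\le\delta$. By concavity, lowering one such payment reduces the utility of the total by at most $\delta$. Only active buyers make such payments, so the expected loss is at most $\delta\,\E|S|\le2\eps G\le4\eps\OPT$. Together with Step 1, the loss is at most $6\eps\OPT$.
\end{proof}

\end{document}
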